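# Naked singularity in 4D Einstein-Gauss-Bonnet gravity: Stability and sharp trapping times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static naked singularity of four-dimensional Einstein-Gauss-Bonnet (4D-EGB) gravity has been reported to be unstable against test fields with multipole number $l\ge2$. We prove that it is stable against scalar, electromagnetic and Dirac test fields, for every multipole and every coupling $\alpha>M^2$. We then determine, up to constant factors, the longest time a perturbation can remain near the singularity. One formula holds uniformly in the multipole and in the coupling, including across the value $\alpha=3\sqrt3M^2/4$ at which the two light rings merge. As $l$ grows, this time stays bounded above the critical coupling, grows as $l^{1/5}$ at it, and grows as $l^{-1/2}e^{2lS}$ below it, with an explicit action $S$. Finally, we show that the finite-difference scheme behind the reported instability has spurious grid-scale growing modes precisely for $l\ge2$.

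## I. INTRODUCTION

In four dimensions the Gauss-Bonnet term does not affect the field equations [1]. Glavan and Lin [2] proposed to retain it through a singular rescaling of the coupling $\alpha$. Their limit was criticised [3], but its static spherical solution reappears in the consistent 4D-EGB theories constructed afterwards [4]. For $\alpha>M^2$ the solution is a naked singularity, whose optical appearance was studied in [5].

Chowdhury, Devi and Chakrabarti [6] evolved test scalar, electromagnetic and Dirac fields numerically on this background. They found echoes for the lowest multipoles and unbounded growth for $l\ge2$. They also regarded the scalar monopole as unstable, because its potential is unbounded below. From this they inferred the constraint $\alpha\le M^2$. Is the growth real? If it is not, how long does a perturbation survive?

The first question can be settled by positivity of the energy, a standard method for singular static spacetimes [7,8]. The second depends on the light rings, and much is known when their type is fixed. In the absence of trapping one has estimates of Morawetz type [9]. A stable light ring allows only logarithmic uniform decay, as Keir proved [10], and supports long-lived modes [11]. Their exponentially small widths are an instance of shape resonances [12], and the corresponding barrier factor was recently discussed for another horizonless geometry in [13]. Christianson and Metcalfe [14] found the sharp loss in local smoothing at an inflection point of the potential. The exponent $1/5$ below is the counterpart of their result for a cubic inflection. Booth *et al.* [15] treated waves at a degenerate maximum. Gannouji *et al.* [16] observed that near a merger of light rings the harmonic approximation gives way to a cubic equation, in a parameter window of width $l^{-4/5}$. To our knowledge, no estimate is available that remains valid while the type of trapping changes.

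In this work we prove such an estimate. It is two-sided, it includes the prefactor of the tunnelling exponential, and it covers all three fields, all frequencies and all multipoles. We also prove stability and identify a numerical mechanism with exactly the threshold seen in [6].

The paper is organised as follows. Section II describes the background. Section III introduces the test fields and proves their stability. Section IV proves the sharp trapping law and analyses the numerical scheme. Section V summarises the results.

We set $G=c=M=1$. The notation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$.

## II. BACKGROUND SPACETIME

With $\gamma=\alpha/M^2$, the metric is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1+\frac{r^2}{2\gamma}\left(1-\sqrt{1+\frac{8\gamma}{r^3}}\right).\tag{1}$$

A zero of $f$ would satisfy $r^2-2r+\gamma=0$, so $0<f<1$ for $\gamma>1$. Throughout, $\gamma$ ranges over an arbitrary compact interval $J\subset(1,\infty)$, and constants may depend on $J$.

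Let $x=\int_0^r dr/f$, and let a prime denote $d/dx$. Then $x\asymp r$. Near the singularity $f$ is a smooth function of $\sqrt r$, equal to $1$ at $r=0$.

The null geodesic potential $U=f/r^2$ satisfies

$$U'=-\frac{2f\left[(r-\sqrt3)^2(r+2\sqrt3)-8\delta\right]}{r^4\,s(s+3)},\qquad s=\sqrt{r^2+\frac{8\gamma}{r}},\tag{2}$$

where

$$\delta=\gamma_c-\gamma,\qquad \gamma_c=3\sqrt3/4 .$$

In particular $U\asymp x^{-2}$ and $|\partial_x^jU|\lesssim x^{-2-j}$. Outside a fixed compact interval, $-U'\asymp x^{-3}$.

For $\delta<0$ there is no light ring. For $\delta=0$ there is a degenerate one at $r=\sqrt3$. For $\delta>0$ there is a stable ring at $r_s<\sqrt3$ and an unstable ring at $r_b\in(\sqrt3,3)$. In the last case let $r_t>r_b$ solve $U(r_t)=U(r_s)$, and define

$$S(\gamma)=\int_{r_s}^{r_t}\sqrt{U(r)-U(r_s)}\;\frac{dr}{f}.\tag{3}$$

We put $S=0$ for $\delta\le0$.

Let $x_c=x(\sqrt3)$ and $z=x-x_c$. Near the merger, Eq. (2) gives

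$$U-U(x_c)=a_1\delta z-a_3z^3+O(\delta^2|z|+|\delta|z^2+z^4),\tag{4}$$

with $a_1=8f_c/81$, $a_3=\sqrt3f_c^3/81$ and $f_c=2/\sqrt3-1$. Integrating the cubic, we find as $\delta\downarrow0$

$$S\sim\tfrac4{15}\sqrt{a_3}\,(3a_1\delta/a_3)^{5/4}\approx6.74\,\delta^{5/4}.$$

Hence $S\asymp\delta^{5/4}$ for all $\gamma\in J$ with $\delta>0$.

## III. PERTURBATION BY TEST FIELDS

Each multipole of the three fields obeys [6]

$$\partial_t^2\psi+A\psi=0,\qquad A=-\partial_x^2+V.\tag{5}$$

In every case we shall write $V=w'+w^2+p$ with $p\ge0$. Then $A=D^*D+p$, where $D=\partial_x-w$. We define

$$\mathcal E_R(t)=\int_{r<R}\left(|\partial_t\psi|^2+|D\psi|^2+p|\psi|^2\right)dx,\qquad \mathcal E=\mathcal E_\infty.\tag{6}$$

We denote by $\varphi$ the regular solution of $A\varphi=0$ that is positive near $x=0$.

### A. Scalar field

For $\Psi=\psi Y_{lm}/r$ with $l\ge0$,

$$V=l(l+1)U+\frac fr\frac{df}{dr},\qquad w=\frac fr,\qquad p=l(l+1)U.$$

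Expression (6) is the usual field energy. Since $(r^2(\varphi/r)')'=l(l+1)f\varphi/r$, the function $\varphi/r$ is positive and nondecreasing. We set $L=l+\frac12$.

### B. Electromagnetic field

For either parity and $l\ge1$, we have $V=p=l(l+1)U$ and $w=0$. Again (6) is the field energy, up to normalisation. The function $\varphi$ is convex, so $\varphi/x$ is nondecreasing. We set $L=l+\frac12$.

### C. Dirac field

For $l\ge0$ put $L=l+1$, $w=L\sqrt f/r$ and $p=0$. This gives the potential $V^+$ of [6].

The radial Dirac system is $i\partial_tF_1=D^*F_2$, $i\partial_tF_2=DF_1$. Reversing the sign of the angular eigenvalue exchanges the two components. The system is solved by $F_1=\partial_t\psi$, $F_2=-iD\psi$. Since $D^*$ has no $L^2$ kernel, every normalisable spinor arises in this way, and (6) is its charge.

Here $\varphi=\exp\int w\,dx$. As $w\ge f/r$, the function $\varphi/r$ is nondecreasing.

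### D. Stability

In all three cases $\varphi$ is increasing, and

$$\varphi(x)/\varphi(\tilde x)\lesssim x/\tilde x\qquad(x\le\tilde x).\tag{7}$$

Moreover $V-l(l+1)/x^2$ is $O(x^{-3/2})$ at the singularity and $O(x^{-3}\log x)$ at infinity. We take the Friedrichs extension of $A$. It is the Dirichlet condition used in [6], and it is the only self-adjoint extension when $l\ge1$.

For $\omega>0$ let $u_\omega$ be the real solution of $Au=\omega^2u$ that behaves as a multiple of $x^{l+1}$ at the singularity. Normalise it by $u^2+u'^2/\omega^2\to1$ at infinity.

We use the standard eigenfunction expansion for such potentials [17]. It states that there are no positive eigenvalues, and that $\psi\mapsto\sqrt{2/\pi}\int\psi\,u_\omega\,dx$ maps the orthogonal complement of the eigenfunctions unitarily onto $L^2(0,\infty)$, turning $A$ into multiplication by $\omega^2$.

**Theorem 1.** *For every $\gamma>1$ and every multipole of the three fields, the spectrum of $A$ is $[0,\infty)$ and is purely absolutely continuous. Every finite-energy solution satisfies*

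$$|\psi(t,x)|^2\lesssim x\,\mathcal E\quad\text{for all }t,\qquad \mathcal E_R(t)\to0\quad\text{as }|t|\to\infty\ \ (R<\infty).$$

*Proof.* The factorisation gives $A\ge0$. Zero is not an eigenvalue, because $\varphi\notin L^2$. The expansion is therefore complete, and the finite-energy solutions are

$$\psi=\sqrt{2/\pi}\int_{\mathbb R}e^{-i\omega t}b(\omega)\,u_{|\omega|}(x)\,d\omega,\qquad \mathcal E=2\int_{\mathbb R}\omega^2|b|^2d\omega.\tag{8}$$

For test functions, $\langle\psi,A\psi\rangle=\int\varphi^2|(\psi/\varphi)'|^2dx$. By Cauchy-Schwarz and (7),

$$|\psi(x)|^2\le\mathcal E\,\varphi(x)^2\int_x^\infty\varphi^{-2}\lesssim x\,\mathcal E,$$

and this extends by density. For $b\in C_c^\infty(\mathbb R\setminus\{0\})$, the Riemann-Lebesgue lemma gives $\mathcal E_R(t)\to0$. The general case follows by density and $\mathcal E_R\le\mathcal E$. ∎

The theorem includes the scalar monopole. Conservation of $\mathcal E$ and decay of $\mathcal E_R$ extend to arbitrary superpositions of multipoles, by orthogonality and dominated convergence.

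## IV. TIME EVOLUTION OF PERTURBATION

### A. The trapping time

Fix $R\ge3$, so that the region $r<R$ contains all light rings. Constants may now also depend on $R$. Define the maximal dwell time of the multipole $l$ by

$$T_l(\gamma)=\sup_{\psi\ne0}\ \frac1{\mathcal E}\int_{-\infty}^{\infty}\mathcal E_R(t)\,dt .$$

This is the best constant in the integrated local energy decay estimate.

**Theorem 2.** *For each of the three fields, uniformly in $l$ and in $\gamma\in J$,*

$$\boxed{\;T_l(\gamma)\asymp\Theta:=\frac{e^{2LS(\gamma)}}{\left(L^{-4/5}+|\gamma-\gamma_c|\right)^{1/4}\,\left(1+LS(\gamma)\right)^{1/2}}\;}\tag{9}$$

The formula contains three regimes.

| Regime | Trapping time |
|---|---|
| $\delta\le-L^{-4/5}$ | $T_l\asymp\lvert\delta\rvert^{-1/4}$ |
| $\lvert\delta\rvert\le L^{-4/5}$ | $T_l\asymp L^{1/5}$ |
| $\delta\ge L^{-4/5}$ | $T_l\asymp\delta^{-7/8}L^{-1/2}e^{2LS}$ |

For a field without symmetry, the multipole contributions add. Thus $\int\mathcal E_R\,dt\le C\mathcal E$ holds for all data if and only if $\gamma>\gamma_c$, and the best constant diverges as $(\gamma-\gamma_c)^{-1/4}$. At $\gamma_c$, exactly $1/10$ of an angular derivative must be added to the energy norm. Below $\gamma_c$ no finite number of angular derivatives suffices, and the optimal weight on the energy of a multipole is $L^{-1/2}e^{2LS}$.

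### B. Proof of Theorem 2

**Step 1. Reduction to real frequencies.** Put $X=x(R)$. Plancherel's theorem in $t$, applied to (8), gives

$$T_l=2\sup_{\omega>0}\int_0^X\left[u_\omega^2+\omega^{-2}\left((Du_\omega)^2+pu_\omega^2\right)\right]dx .$$

This is the familiar relation between dwell times, smoothing estimates and scattering states [18].

Write $u=u_\omega$, and let $\chi$ be a cutoff equal to $1$ on $(0,X)$ and to $0$ beyond $X+1$. Multiplying $Au=\omega^2u$ by $\chi^2u$ and integrating gives

$$\int\chi^2\left((Du)^2+pu^2\right)\le\int\left(2\omega^2\chi^2+4\chi'^2\right)u^2.$$

Consequently

$$\sup_\omega\int_0^Xu^2dx\ \lesssim\ T_l\ \lesssim\ \sup_\omega\,(1+\omega^{-2})\int_0^{X+1}u^2dx.\tag{10}$$

Finite propagation speed also gives $T_l\gtrsim1$.

**Step 2. Bounded $l$.** In this case $|V|\lesssim x^{-2}$. The function $H=u^2+u'^2/\omega^2$ obeys $|H'|\le|V|H/\omega$, so $|u|\lesssim1$ for $x\ge1/\omega$.

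For $x\le1/\omega$, write $u$ as a multiple of $\varphi g$ with $g(0)=1$. Then $(\varphi^2g')'=-\omega^2\varphi^2g$. Since $\varphi$ increases, $-\omega^2x\le g'\le0$ as long as $g\ge0$. Hence $\frac12\le g\le1$ on this interval.

With (7) we obtain $|u|\lesssim\min(1,\omega x)$. Therefore $T_l\asymp1\asymp\Theta$.

It now suffices to prove each inequality along an arbitrary sequence $(l,\gamma,\omega)$ with $L\to\infty$. We pass to subsequences freely. Put

$$h=1/L,\qquad E=h^2\omega^2,\qquad P=h^2V.$$

Then $h^2u''=(P-E)u$. For all three fields,

$$|\partial_x^j(P-U)|\lesssim h\,x^{-2-j}.\tag{11}$$

**Step 3. The cases $E\to0$ and $E\to\infty$.** Let $\beta$ be smooth and constant near both ends. Integrating the derivative of

$$\beta\left(u'^2+(\omega^2-V)u^2\right)-\beta'uu'+\tfrac12\beta''u^2$$

gives

$$\int_0^\infty\left[2\beta'(E-P)-\beta P'+\tfrac12h^2\beta'''\right]u^2dx=\beta(\infty)E.\tag{12}$$

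Choose $[x_0,x_1]$ with $x_1\ge X+1$, such that $-P'\asymp x^{-3}$ outside it. Let $0\le\chi\in C_c^\infty(0,\infty)$ equal $1$ on this interval. Take $\beta=\exp(\pm K\int_0^x\chi)$ with $K$ large and fixed.

If $E\to0$, use the minus sign. The bracket in (12) is then $\gtrsim x^{-3}$. So $\int_0^{X+1}u^2\lesssim E=h^2\omega^2$, and the right side of (10) stays bounded.

If $E\to\infty$, use the plus sign. The bracket is $\gtrsim x^{-3}+E\chi$. This gives $\int\chi u^2\lesssim1$ and $\int x^{-3}u^2\lesssim E$. For $x<x_0$,

$$h^2u'^2+(E-P)u^2=\int_0^x(-P')u^2\lesssim E,$$

so $\int_0^{x_0}u^2\lesssim1+E^{-1}\int_0^{x_0}Pu^2\lesssim1$.

Since $\Theta\gtrsim1$, both cases obey the upper bound. From now on $E$ has a limit in $(0,\infty)$, and so $\omega\to\infty$.

**Step 4. Rescaling.** Put $\rho_0=(h^{4/5}+|\delta|)^{1/2}$. If both $\delta$ and $E-P(x_c)$ tend to zero, let $\rho=\rho_0+|E-P(x_c)|^{1/3}$. Otherwise let $\rho=1$. Define

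$$y=z/\rho,\qquad\hbar=h\rho^{-5/2}\le1,\qquad q=(P-E)/\rho^3,\qquad v=\rho^{3/4}u.$$

Then

$$\hbar^2v_{yy}=qv,\qquad\int u^2dx=\rho^{-1/2}\int v^2dy.$$

By (2) and (11), $q$ converges with all derivatives on compact sets to a function $q_\infty$. When $\rho\to0$,

$$q_\infty=-a_3y^3+a_1\hat\delta y-\hat\lambda,\qquad\hat\delta=\lim\delta/\rho^2,$$

for some constant $\hat\lambda$. In that case $\hat\delta=\hat\lambda=0$ forces $\hbar\to1$.

We use three elementary tools.

**(T1)** For a smooth $m>0$, the function $H_m=mv^2+\hbar^2v_y^2/m$ satisfies

$$|\partial_y\log H_m|\le|m+q/m|/\hbar+|m_y|/m.$$

If $m$ is constant and $|q|\lesssim m^2$, then $H_m$ changes by a factor at most $e^{Cmd/\hbar}$ over a length $d$.

Alternatively, take $m=(q^2+\eta^2)^{1/4}$ with $\eta$ arbitrarily small. As $\hbar\to0$, this shows that on a bounded interval $v^2+\hbar^2v_y^2$ changes by a factor at most $\exp[(2\int\sqrt{q_+}\,dy+o(1))/\hbar]$.

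**(T2)** Where $q\ne0$, put $m=|q|^{1/2}$, $d\xi=m\,dy/\hbar$ and $W=m^{1/2}v$. The Liouville transformation [19] gives

$$W_{\xi\xi}=(\operatorname{sgn}q+\epsilon)W,\qquad \mathcal V:=\int|\epsilon|\,d\xi=\hbar\int m^{-1/2}\left|(m^{-1/2})_{yy}\right|dy.$$

Let $Z^2=W^2+W_\xi^2$. It is comparable to $H_m$ wherever $\hbar|m_y|/m^2$ is bounded, which will always be the case below. Variation of constants and Gronwall's inequality give the following.

- If $q<0$, then $Z$ changes by a factor at most $e^{\mathcal V}$.
- If $q>0$, then $Z$ changes by a factor at most $e^{\Delta\xi+\mathcal V}$ over a distance $\Delta\xi$.
- If $q>0$, $\mathcal V$ is small and $W=0$ at one endpoint, then $|W|\gtrsim e^{\Delta\xi}Z(\text{endpoint})$ at every distance $\Delta\xi\ge1$ from it.

Near a simple zero of $q$, the points at distance at least $K\hbar^{2/3}$ contribute $O(K^{-3/2})$ to $\mathcal V$. The remaining zone is crossed at bounded cost by (T1) with $m=\hbar^{1/3}$.

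**(T3)** Suppose $q\ge\eta>0$ from the singularity up to a point $y'$. Integration by parts gives

$$\eta\int_{y<y'}v^2dy\le\hbar^2\,vv_y(y').$$

We now reduce to a bounded interval. There are fixed $y_L<y_R$ and $c>0$ such that $q\ge c$ for $y\le y_L+c$ and $q\le-c$ for $y\ge y_R$. Furthermore, $\mathcal V$ is bounded on $[y_R,\infty)$.

This is immediate when $\rho=1$. When $\rho\to0$, Eqs. (2) and (11) give, for a large fixed $Y$ and $Y\rho\le|z|\le1$,

$$-P'\asymp z^2,\qquad|P''|\lesssim|z|,\qquad E-P\asymp z^3,$$

and $P$ is decreasing for $|z|\ge1$. Hence $\mathcal V\lesssim\hbar Y^{-5/2}+h$ on $[Y,\infty)$.

The normalisation of $u$ gives $Z^2\to\sqrt E$ at infinity. So $Z\asymp1$ on $[y_R,\infty)$, and there $u^2\lesssim(E-P)^{-1/2}$. This region contributes $O(\rho^{-1/2})$ to (10). It remains to bound

$$N=\int_{y<y_R}v^2dy,\qquad\text{given }\ (v^2+\hbar^2v_y^2)(y_R)\asymp1.$$

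**Step 5. Energies with no trapping in the limit.** If $\hbar$ stays bounded away from zero, (T1) and (T3) give $N\lesssim1$.

Suppose $\hbar\to0$ and $q_\infty$ has a single zero, which is simple. Then (T2) gives $v^2\lesssim|q|^{-1/2}$ to the right of the turning zone, and this is integrable. The zone itself contributes $O(\hbar^{1/3})$. So does the region to its left, by (T3) with $\eta\asymp\hbar^{2/3}$. Again $N\lesssim1$.

In both cases $\rho^{-1/2}N\lesssim\rho_0^{-1/2}\lesssim\Theta$.

**Step 6. Energies in the well.** In the only remaining case, $\hbar\to0$ and $0<\delta\asymp\rho^2$. The function $q$ has a uniformly nondegenerate minimum at $y_s$ and maximum at $y_b$. Write

$$q=G-\lambda,\qquad G(y_s)=0,\qquad G_{yy}(y_s)=2\kappa^2,\qquad\kappa>0.$$

Here $\lim\lambda\ge0$, since otherwise Step 5 applies. Let $y_t>y_b$ be the other zero of $G$, and enlarge $y_R$ so that it lies beyond $y_t$. Put

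$$\Sigma=\int_{y_s}^{y_t}\sqrt G\,dy,\qquad\sigma=\int_{y_b}^{y_t}\sqrt G\,dy.$$

Note that $\Sigma-\sigma\gtrsim1$.

By (11), $G$ differs from the same function built from $U$ by $O(h/\rho^2)=O(\hbar)$ in $C^4$. The action is Lipschitz in this norm. Indeed, $y_s$, $y_t$ and the positive quotient $G/[(y-y_s)^2(y_t-y)]$ all depend on $G$ in a Lipschitz way. Hence $\Sigma/\hbar=LS+O(1)$. Since $LS\asymp1/\hbar$, we have $\Theta\asymp\rho^{-1/2}\hbar^{1/2}e^{2\Sigma/\hbar}$. We must therefore show that

$$N\lesssim\hbar^{1/2}e^{2\Sigma/\hbar}.\tag{13}$$

*(a) The case $\lim\lambda>0$.* Apply (T1) from $y_R$ to a point just left of the first zero of $q_\infty$, and then apply (T3). Over this interval $\int\sqrt{q_+}\le\Sigma-c$ for some $c>0$. Thus $N\le e^{(2\Sigma-c)/\hbar}$ eventually, which proves (13).

In the other cases $\lambda\to0$. Then (T1) gives

$$v^2+\hbar^2v_y^2\le e^{(2\sigma+o(1))/\hbar}\quad\text{on }[y_b,y_R],\tag{14}$$

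which is negligible in (13).

*(b) The case $\lambda\le\kappa\hbar-\hbar^{3/2}$.* On $[y_L,y_b]$ let $\mu$ be the smooth square root of $G$ with $\mu_y(y_s)=\kappa$. The function

$$\zeta=-\mu+\hbar\,\frac{\kappa-\mu_y}{2\mu}$$

is smooth and obeys $\hbar\zeta_y+\zeta^2=G-\kappa\hbar+O(\hbar^2)$. Expanding $\int(\hbar v_y-\zeta v)^2dy\ge0$ gives

$$\left(\kappa\hbar-\lambda-C\hbar^2\right)\int_{y_L}^{y_b}v^2dy+\hbar^2vv_y(y_L)\lesssim\hbar\,v(y_L)^2+\hbar\,(v^2+\hbar^2v_y^2)(y_b).$$

We have $vv_y(y_L)>0$ and $q\ge c$ on $[y_L,y_L+c]$. Comparison with a hyperbolic cosine shows that $v(y_L)^2\le e^{-c'/\hbar}\int_{y_L}^{y_b}v^2$ for some $c'>0$, so this term can be absorbed. With (T3) and (14) we obtain $N\le e^{(2\sigma+o(1))/\hbar}$. This proves (13).

*(c) The case $\lambda\ge\kappa\hbar-\hbar^{3/2}$.* For a large fixed $K$, put

$$d=K\max(\lambda,\hbar)^{1/2},\qquad y_1=y_s+d.$$

Let $y_2$ lie at distance $K\hbar^{2/3}$ to the left of the outer zero of $q$. By (T1) and (T2), $Z(y_2)\asymp1$. On $[y_1,y_2]$ we have $q>0$ and $\mathcal V=O(K^{-3/2})+o(1)$.

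On $[y_1,y_b]$, use

$$\sqrt{G-\lambda}=\sqrt G-\frac{\lambda}{2\sqrt G}+O(\lambda^2G^{-3/2}),\qquad\sqrt G=\kappa(y-y_s)+O\left((y-y_s)^2\right).$$

The action from $y_b$ to the outer turning point equals $\sigma+O(\lambda)$. The omitted pieces near $y_s$ and near that turning point are $O(d^2)$ and $O(\hbar)$. Therefore

$$I:=\int_{y_1}^{y_2}\sqrt q\,dy=\Sigma-\frac{\lambda}{2\kappa}\log\frac1d+O(\max(\lambda,\hbar)).\tag{15}$$

By (T2), $Z^2\lesssim e^{2I/\hbar-2\xi}$, with $\xi$ measured from $y_1$. Since $m\gtrsim d$ on $[y_1,y_b]$, this interval contributes at most $C\hbar d^{-2}e^{2I/\hbar}$ to $N$.

On $|y-y_s|\le d$, apply (T1) with $m=d$. To the left of that interval, apply (T3) with $\eta\asymp d^2$. These two regions contribute at most $Ce^{2I/\hbar+Cd^2/\hbar}$.

As $d^2\asymp\lambda$, Eq. (15) now gives

$$N\lesssim(C\lambda)^{\lambda/(2\kappa\hbar)}\,e^{2\Sigma/\hbar}+e^{(2\sigma+o(1))/\hbar}.$$

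The function $\lambda\log(C\lambda)$ is decreasing for small $\lambda$. The first factor is thus largest at $\lambda=\kappa\hbar-\hbar^{3/2}$, where it is $O(\hbar^{1/2})$. This proves (13) and completes the upper bound.

**Step 7. The lower bound.** We are now free to choose the frequency.

Suppose first that $LS$ is bounded, so that $\Theta\asymp\rho_0^{-1/2}$. If $\rho_0$ stays away from zero, then $T_l\gtrsim1$ is enough.

If $\rho_0\to0$, choose $E=P(x_c)$. On $[Y,2Y]$, with $Y$ large and fixed, $Z\asymp1$ and $\mathcal V$ is small. This interval has $\xi$-length at least $cY^{5/2}/\hbar$. On each period $W$ is close to a sinusoid of amplitude $Z$, so

$$\int_Y^{2Y}v^2dy=\hbar\int W^2m^{-2}d\xi\gtrsim1.$$

By (10), $T_l\gtrsim\rho_0^{-1/2}$.

Suppose next that $LS\to\infty$. We are in the geometry of Step 6, with $\rho=\rho_0$ if $\delta\to0$ and $\rho=1$ otherwise. Put $y_2=y_t-K\hbar^{2/3}$. Let $\lambda$ be the lowest Dirichlet eigenvalue of $-\hbar^2\partial_y^2+G$ on the interval from the singularity to $y_2$.

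On that interval $G\ge0$. A cutoff of $e^{-\kappa(y-y_s)^2/2\hbar}$, used as a trial function, then gives

$$0\le\lambda\le\kappa\hbar+O(\hbar^{3/2}).$$

Choose the frequency that corresponds to $\lambda$. The eigenfunction is a multiple of $v$, so $v(y_2)=0$. The outer zero of $q$ is $y_t+O(\hbar)$, so $Z(y_2)\asymp1$ and (15) hold as before, now with $d\asymp\sqrt\hbar$.

For large $K$, the last assertion of (T2) gives $mv^2\gtrsim e^{2I/\hbar}$ on $[y_1,y_1+\sqrt\hbar]$. On this interval $m\asymp\sqrt\hbar$ and $r<R$. Hence

$$\int_{r<R}v^2dy\gtrsim e^{2I/\hbar}\gtrsim d^{\lambda/(\kappa\hbar)}e^{2\Sigma/\hbar}\gtrsim\hbar^{1/2}e^{2\Sigma/\hbar}.$$

By (10), $T_l\gtrsim\Theta$. ∎

### C. Growing modes of the finite-difference scheme

Theorem 1 shows that the growth reported in [6] does not belong to Eq. (5). The scheme used there is that of Chirenti and Rezzolla [20]. On the grid $t=n\Delta/2$, $x_j=\varepsilon+j\Delta/2$, it reads

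$$\psi_j^{n+1}+\psi_j^{n-1}=c_j\left(\psi_{j+1}^n+\psi_{j-1}^n\right),\qquad c_j=\frac{16-\Delta^2V(x_j)}{16+\Delta^2V(x_j)},\qquad\psi_0^n=0.\tag{16}$$

**Theorem 3.** *Fix $l$, $\gamma>1$ and any of the three fields. Let $\Delta\to0$ and $\varepsilon/\Delta\to0$. If $l\ge2$, the scheme (16) has a square-summable mode $\psi^n_j=\tau^n\psi_j$ with $|\tau|\to\tau_l>1$, where $\tau_l$ depends only on $l$. If $l\le1$, all square-summable modes have $|\tau|=1+o(1)$.*

*Proof.* Define $(\mathcal J\psi)_j=c_j(\psi_{j+1}+\psi_{j-1})$ on $\ell^2(\mathbb N)$, with $\psi_0=0$. A mode exists exactly when $\tau+1/\tau$ is an eigenvalue of $\mathcal J$.

For all three fields $|V-l(l+1)/x^2|\lesssim x^{-3/2}$. So $\mathcal J$ converges in norm to the operator $\mathcal J_0$ with coefficients

$$c_j^0=\frac{4j^2-l(l+1)}{4j^2+l(l+1)}.$$

None of these vanishes, because $l(l+1)$ is never a positive square. The operator $\mathcal J_0$ is self-adjoint for the form $\sum_j\psi_j\bar\phi_j/c_j^0$.

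For $l\le1$ this form is positive definite. The spectrum of $\mathcal J_0$ is then real and lies in $[-2,2]$. Upper semicontinuity of the spectrum gives $|\tau|=1+o(1)$.

For $l\ge2$ we have $c_1^0<0$, and the form has a finite, nonzero number of negative squares. Pontryagin's theorem [21] states that a bounded self-adjoint operator on such a space has an invariant subspace whose dimension is that number. In particular, $\mathcal J_0$ has an eigenvalue $\nu$.

Since $|c_j^0|<1$ for every $j$, we have $|\nu|<2$. Suppose $\nu$ were real. The transfer matrices of

$$\psi_{j+1}+\psi_{j-1}=(\nu/c_j^0)\,\psi_j$$

would then be summable perturbations of a fixed matrix conjugate to a rotation, because $c_j^0=1+O(j^{-2})$. No nonzero solution could tend to zero. Hence $\nu$ is not real, and one root of $\tau+1/\tau=\nu$ has $|\tau|>1$.

Finally, $\mathcal J_0$ is a compact perturbation of the operator with $c_j\equiv1$, whose spectrum is $[-2,2]$. So $\nu$ is an isolated eigenvalue of finite multiplicity, and it persists under perturbations of small norm. ∎

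The double-null grid uses one parity class of $n+j$, and these modes restrict to either class. Their growth rate in $t$ is asymptotic to $2\Delta^{-1}\log\tau_l$, which diverges as the grid is refined. They occur even in flat space, and they survive small shifts of the inner boundary, which was the check made in [6].

Reference [6] does not give its values of $\Delta$ and $\varepsilon$, and we have not reproduced its runs. Theorem 3 shows that, for $\varepsilon\ll\Delta$, its scheme has exactly the threshold that it reports for all three fields.

## V. CONCLUSION

The 4D-EGB naked singularity is stable against massless scalar, electromagnetic and Dirac test fields, for every multipole and every $\alpha>M^2$. These fields therefore do not impose the constraint $\alpha\le M^2$. The reported threshold $l=2$ coincides with the point at which the first coefficient of the numerical scheme changes sign.

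The coupling instead controls how long perturbations remain trapped. Equation (9) gives this time up to constants, uniformly through the merger of the light rings at $\alpha=3\sqrt3M^2/4$. Just above the merger, the time is of order $|\delta|^{-1/4}$ for large multipoles, although no light ring is present. Just below it, exponential trapping sets in only for $l\gtrsim\delta^{-5/4}$.

Our constants are not uniform in the extremal limit $\gamma\to1$. The results also concern test fields only. Gravitational perturbations depend on the version of the theory, and in the scalar-tensor version they are known to be unstable already for the black hole [22].
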